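\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}

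\title[Slope stability of Fano varieties]
{Slope stability of Fano varieties along subschemes with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a $\Q$-Fano variety is slope stable along every regularly
embedded subscheme with ample normal bundle, with the exception of the
linear subspaces of a projective space. The subscheme may have any
codimension, and may be singular, reducible or non-reduced. This extends a
theorem of Fujita on ample divisors in Fano manifolds. The proof gives a
sharp comparison with the linear case. It rests on an inequality for Segre
numbers of nef vector bundles, a subadjunction inequality, and the optimal
form of bend-and-break.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $\Q$-Fano variety of dimension $n$, i.e., a projective variety
with klt singularities and ample anticanonical divisor. Every closed
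subscheme $Z\subset X$ gives test configurations by deformation to the normal
cone, and the slope stability of Ross and Thomas \cite{RT} is the part of
K-stability that these detect. Fujita \cite[Theorem 1.2]{F15} proved that a
smooth $X$, whether K-semistable or not, is slope stable along every ample
divisor other than a hyperplane in $\pr^n$. We prove the corresponding
statement in every codimension, and we allow singularities.

\begin{thm}[see Theorem \ref{main}]\label{main_intro}
Let $X$ be a $\Q$-Fano variety and let $Z\subset X$ be a regularly embedded
closed subscheme of codimension $r\geq 1$ with ample normal bundle. Then $X$
is slope semistable along $Z$. It is slope stable along $Z$ unless
$X\simeq\pr^n$ and $Z$ is a linear subspace.
\end{thm}

Besides ample divisors, two cases were known. For a smooth point, the theorem
follows from the bound on Seshadri constants due to Bauer and Szemberg
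\cite{BS} and to Liu and Zhuang \cite{LZ}. For a smooth curve in a Fano
manifold, it follows from the classification in \cite{HKLP} and \cite{F11}.
Other criteria for slope stability assume that the Seshadri constant is small
\cite[Proposition 4.4]{OS} or that $X$ is birationally superrigid \cite{OO}.
To our knowledge, Theorem \ref{main_intro} is new already for smooth $X$ and
$Z$ with $2\leq\dim Z\leq n-2$. It applies to all complete intersections of
ample Cartier divisors, and to all subvarieties of Fano manifolds which are
ample in the sense of Ottem \cite{Ot} (Corollary \ref{cor}).

We deduce it from a comparison with linear subspaces. Let
$\sigma\colon\hat X\to X$ be the blowing up along $Z$, let $E$ be the
exceptional divisor, and let $\epsilon(Z)$ be the Seshadri constant of $Z$
with respect to $-K_X$.

\begin{thm}[see Proposition \ref{seshadri} and Theorem \ref{main}]
For $Z\subset X$ as in Theorem \ref{main_intro}, we have
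$\epsilon(Z)\leq n+1$, and the function
\[
x\longmapsto
\frac{\bigl(E\cdot(\sigma^*(-K_X)-xE)^{n-1}\bigr)}{x^{r-1}(n+1-x)^{n-r}}
\]
is non-increasing on the interval $(0,\epsilon(Z))$.
\end{thm}

This function is constant for a linear subspace of $\pr^n$. The difficulty in
higher codimension is that the normal bundle may be far from semistable. We
control the derivative of the numerator by the degree and the minimal slope
of the normal bundle (Proposition \ref{segre}). The minimal slope is bounded
from below by means of the bend-and-break theorem of Jovinelly, Lehmann and
Riedl \cite{JLR} (Proposition \ref{minslope}). If $Z$ is smooth, the
adjunction formula then finishes the estimate. In general we replace that
formula by an inequality (Proposition \ref{subadj}).

The proofs only require the normal bundle to be nef, and to be ample on the
rational curves through a dense set of points. Neither of these two
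conditions can be omitted (Section \ref{sharp}). For $r=1$ we also treat all
nef and big Cartier divisors (Proposition \ref{nefbig}).

\bigskip

\noindent\textbf{Notation and terminology.}
The ground field is $\C$. We follow \cite{KM} for the minimal model program,
and \cite{Laz} for multiplier ideals and for $\Q$-twisted bundles
$\sE\langle\delta\rangle$. The projective bundle $\pr(\sE)$ parametrizes rank
one quotients. A nonempty closed subscheme is \emph{regularly embedded of
codimension $r$} if its ideal is locally generated by a regular sequence of
length $r$. In a smooth variety, these are the local complete intersections.
We often omit pullbacks from the notation. On a normal projective variety $V$
of dimension $d\geq1$ with a given ample $\Q$-Cartier divisor $L$, the degree
$\deg$ and the extreme Harder--Narasimhan slopes $\mu_{\min}$, $\mu_{\max}$
are computed with respect to $L^{d-1}$.

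\section{Slope stability along regularly embedded subschemes}

\begin{notation}\label{nttn}
Let $X$ be a $\Q$-Fano variety of dimension $n$ and put $L:=-K_X$. Let
$Z\subset X$ be regularly embedded of codimension $r\geq1$, with ideal $\sI$,
normal bundle $\sN$ and dimension $d:=n-r$. Let $\sigma\colon\hat X\to X$ be
the blowing up along $Z$. Its exceptional divisor is $E=\pr_Z(\sN^\vee)$, and
$\sO_E(-E)=\sO_E(1)$. We put
\[
\epsilon(Z):=\sup\{x>0\mid L-xE\text{ is nef}\},\qquad
g(x):=\bigl(E\cdot(L-xE)^{n-1}\bigr).
\]
For $0<x<\epsilon(Z)$ the class $L-xE$ is ample, so $g(x)>0$.
\end{notation}

For sufficiently divisible $k$, write
$\chi(\hat X,k(L-xE))=a_0(x)k^n+a_1(x)k^{n-1}+\cdots$. The slopes of Ross and
Thomas \cite{RT} are $\mu(X)=n/2$ and
\[
\mu_c(Z):=\frac{\int_0^c\bigl(a_1(x)+\frac12a_0'(x)\bigr)dx}{\int_0^ca_0(x)dx}.
\]
One calls $X$ \emph{slope semistable along $Z$} if $\mu_c(Z)\leq\mu(X)$ for
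$0<c\leq\epsilon(Z)$. For \emph{slope stability}, the inequality has to be
strict when $c<\epsilon(Z)$, and also when $c=\epsilon(Z)$ is rational and
the sections of $\sO_X(kL)\otimes\sI^{kc}$ generate $k(L-cE)$ for large
divisible $k$. The criterion of \cite[Section 3]{F15} extends to our setting.

\begin{proposition}\label{criterion}
For $0<c\leq\epsilon(Z)$, the number $\mu(X)-\mu_c(Z)$ has the same sign as
\[
\xi_c(Z):=n\int_0^c(r-x)g(x)\,dx.
\]
\end{proposition}

\begin{proof}
Since $X$ is normal, its Todd class is $[X]-\frac12K_X+\cdots$. The morphism
$\sigma$ is a local complete intersection morphism with relative dualizing
sheaf $\sO((r-1)E)$, and $K_X$ is $\Q$-Cartier. By the Riemann--Roch theorem
\cite[Theorem 18.3]{Ful}, the Todd class of $\hat X$ is therefore
$[\hat X]+\frac12(L-(r-1)E)\cap[\hat X]+\cdots$. With $f(x):=((L-xE)^n)$, this
gives
\[
a_0=\frac{f}{n!},\qquad
a_1=\frac{f+(x-r+1)g}{2(n-1)!},\qquad
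a_0'=-\frac{g}{(n-1)!}.
\]
Hence $\mu(X)-\mu_c(Z)=\xi_c(Z)\big/\bigl(2\int_0^cf(x)dx\bigr)$.
\end{proof}

We will work with the following weakening of ampleness.

\begin{definition}
A vector bundle $\sE$ on a projective scheme $S$ \emph{satisfies} (P) if it
is nef and there is a Zariski dense set of closed points $s\in S$ such that
$u^*\sE$ is ample for every nonconstant morphism $u\colon\pr^1\to S$ whose
image contains $s$.
\end{definition}

Ample bundles satisfy (P). The condition is preserved by pullback to the
normalization of an irreducible component of $S_{\rm red}$.

\section{Three inequalities}

In this section, $V$ is a normal projective variety of dimension $d\geq1$ and
$L$ is an ample $\Q$-Cartier divisor on $V$.

\subsection{Segre numbers of nef bundles}

\begin{proposition}\label{segre}
Let $\sU=\sE\langle\delta\rangle$ be a nef $\Q$-twisted vector bundle of rank
$r$ on $V$. Let $\zeta:=c_1(\sO(1))+\delta$ be its tautological class on
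$\pr(\sE)$, and put $m:=d+r-1$. Then
\[
d\,(L^d)\,(\zeta^m)\leq
\bigl(\deg\sU+(d-1)\mu_{\max}(\sU)\bigr)\,(\zeta^{m-1}\cdot L).
\]
\end{proposition}

For $r=1$ this is a Khovanskii--Teissier inequality. The proof uses Okounkov
bodies \cite{LM}. Over a curve, their relation to Harder--Narasimhan slopes
is described by Montero \cite{Mon}, and (b) below is a version of that
relation.

\begin{proof}
For $d=1$ both sides are equal, so let $d\geq2$. By continuity we may assume
that $\zeta$ is ample. The inequality is homogeneous in $L$. After replacing
$L$ by a very ample multiple, general members of $|L|$ cut out normal
varieties
\[
V=V_d\supset V_{d-1}\supset\cdots\supset V_1=C
\]
such that $\mu_{\max}(\sU|_C)=\mu_{\max}(\sU)$, by the restriction theorem
\cite{Fle}. Put $h:=(L^d)=(L\cdot C)$. Take a point $p\in C$, put
$V_0:=\{p\}$, and take a basis $e_1,\dots,e_r$ of the fiber $\sE_p$ adapted
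to the Harder--Narasimhan filtration of $\sE|_C$. Let
$\mu_1\geq\cdots\geq\mu_r>0$ be the corresponding slopes of $\sU|_C$. Thus
$\mu_1=\mu_{\max}(\sU)$ and $\sum\mu_i=\deg\sU$.

Put $P_j:=\pr(\sE|_{V_j})$ and consider the flag
\[
P_d\supset\cdots\supset P_0\supset\{e_1=0\}\supset\cdots\supset
\{e_1=\cdots=e_{r-1}=0\}.
\]
Let $\Delta$ and $\Delta'$ be the resulting Okounkov bodies of $\zeta$ on
$P_d$ and on $P_{d-1}$. By \cite[Theorem A]{LM},
\begin{equation}\label{vols}
\vol(\Delta)=\frac{(\zeta^m)}{m!},\qquad
\vol(\Delta')=\frac{(\zeta^{m-1}\cdot L)}{(m-1)!}.
\end{equation}
We write points of $\Delta$ as $(t,z,y)$ and points of $\Delta'$ as $(z,y)$.
Here $t$ is the normalized order along $P_{d-1}$, and $z=(z_1,\dots,z_{d-1})$,
where $z_j$ is the normalized order along $P_{j-1}\subset P_j$. Finally $y$
is the normalized exponent of the leading monomial on $P_0$. It lies in
$\Sigma:=\{y\in\R^r_{\geq0}\mid\sum y_i=1\}$. Put
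\[
T:=\{z\in\R^{d-1}_{\geq0}\mid z_1/h+z_2+\cdots+z_{d-1}\leq1\},\qquad
\ell(y):=\frac1h\sum_{i=1}^r\mu_iy_i>0.
\]
The Okounkov body of $L|_{V_{d-1}}$ is contained in $T$, as one sees from
degrees on $C$. Both have volume $h/(d-1)!$, so they are equal. We claim:
\begin{itemize}
\item[(a)] $\{0\}\times\Sigma\subset\Delta'$;
\item[(b)] if $(z,y)\in\Delta'$, then $z\in\ell(y)T$;
\item[(c)] if $(t,z,y)\in\Delta$, then $(z+tT)\times\{y\}\subset\Delta'$.
\end{itemize}
Claim (a) holds since $H^0(P_{d-1},k\zeta)\to H^0(P_0,k\zeta)$ is surjective
for large divisible $k$. It suffices to check (b) and (c) for normalized
valuation vectors of sections, because these are dense.

For (b), take a section of $k\zeta$ on $P_{d-1}$ with valuation $k(z,y)$.
Successive division and restriction give a section of
\[
S^k\sE|_C\otimes\sO_C\bigl(k\delta-k(z_2+\cdots+z_{d-1})L-kz_1p\bigr)
\]
whose value at $p$ involves the monomial $e^{ky}$. Any section lies in the
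part of the Harder--Narasimhan filtration with nonnegative slopes. In
characteristic zero, the Harder--Narasimhan filtration of $S^k\sE|_C$ is
induced by that of $\sE|_C$. So the fiber of this part at $p$ is spanned by
the monomials $e^{ky'}$ with
$\sum\mu_iy_i'\geq z_1+h(z_2+\cdots+z_{d-1})$. This proves (b).

For (c), a section of $k\zeta$ on $P_d$ with valuation $k(t,z,y)$ gives a
section $s$ of $k\zeta-ktL$ on $P_{d-1}$ with valuation $k(z,y)$. The
products $s^ju$, where $j\geq1$ and $0\neq u\in H^0(V_{d-1},jktL)$, are
sections of $jk\zeta$. Their normalized valuations are dense in
$(z+tT)\times\{y\}$. This proves (c).

Fix $y\in\Sigma$ and consider the compact convex sets
$K:=\{z\mid(z,y)\in\Delta'\}$ and $K_t:=\{z\mid(t,z,y)\in\Delta\}$. By (b)
and (c),
\[
K_t+\frac{t}{\ell(y)}K\subset K_t+tT\subset K\subset\ell(y)T.
\]
If $K_t\neq\emptyset$, it follows that $t\leq\ell(y)$, and a comparison of
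support functions gives $K_t\subset(1-t/\ell(y))K$. Hence
$\int\vol(K_t)dt\leq\ell(y)\vol(K)/d$. Integrating over $y$, we get
\begin{equation}\label{cone}
\vol(\Delta)\leq\frac{\ell(b)}{d}\vol(\Delta'),
\end{equation}
where $b\in\Sigma$ is the $y$-component of the barycenter of $\Delta'$.

By the classical inequality of Minkowski and Radon, a nonnegative affine
function on a convex body of dimension $m-1$ takes at least $1/m$ of its
maximum at the barycenter. So (a) gives $b_i\geq1/m$ for all $i$, and
\[
h\,\ell(b)=\mu_1-\sum_i(\mu_1-\mu_i)b_i
\leq\mu_1-\frac{r\mu_1-\deg\sU}{m}=\frac{\deg\sU+(d-1)\mu_1}{m}.
\]
Together with \eqref{vols} and \eqref{cone}, this is the assertion.
\end{proof}

\subsection{The minimal slope}

We need the Miyaoka--Mori theorem with its optimal constant.

\begin{thm}[{\cite[Theorem 1.1]{JLR}}]\label{bb}
Let $Y$ be a normal projective variety and let $H$ be a nef Cartier divisor
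on $Y$. Let $C$ be an irreducible projective curve in the smooth locus of $Y$
with $(K_Y\cdot C)<0$. Then every point of $C$ lies on a rational curve $R$
with
\[
(H\cdot R)\leq(\dim Y+1)\frac{(H\cdot C)}{(-K_Y\cdot C)}.
\]
\end{thm}

\begin{proposition}\label{minslope}
If a vector bundle $\sE$ on $V$ satisfies {\rm (P)}, then
\[
(d+1)\mu_{\min}(\sE)\geq-\deg K_V.
\]
\end{proposition}

\begin{proof}
Since $\sE$ is nef, we may assume $\deg K_V<0$. Let $\sQ$ be a torsion-free
quotient of $\sE$ of rank $q$ and slope $\mu_{\min}(\sE)$. Let $V^\circ$ be
the open set where $V$ is smooth and $\sQ$ is locally free. Its complement
has codimension at least two. Over $V^\circ$, the quotient $\sQ$ defines a
section of the Grassmann bundle of rank $q$ quotients of $\sE$. Let
$Y\supset V^\circ$ be the normalization of the closure of this section. The
universal quotient $\sQ_Y$ is nef, hence so is $H:=\det\sQ_Y$.

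Choose a point $v\in V^\circ$ as in (P), and a smooth curve $C\subset V^\circ$
through $v$ which is a complete intersection of members of a multiple of $L$.
Theorem \ref{bb} gives a rational curve $R\subset Y$ through $v$ with
\[
(H\cdot R)\leq(d+1)\frac{q\,\mu_{\min}(\sE)}{-\deg K_V}.
\]
The curve $R$ is not contracted in $V$. So $\sE$ and its quotient $\sQ_Y$ are
ample on the normalization of $R$, and $(H\cdot R)\geq q$.
\end{proof}

\subsection{Subadjunction}

We will use the summation formula of Musta\c{t}\u{a} and Takagi, in the form
proved by Jow and Miller \cite{JM}. For nonzero regular functions
$f_1,\dots,f_r$ on a normal $\Q$-Gorenstein variety, the ideal
$\sI=(f_1,\dots,f_r)$ satisfies
\begin{equation}\label{sum}
\sJ(\sI^t)=\sum_{c_1+\cdots+c_r=t,\ c_i\geq0}
\sJ(f_1^{c_1}\cdots f_r^{c_r})\qquad(t>0).
\end{equation}
For $t=r$, each term has some $c_i\geq1$. This gives Skoda's inclusion
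\begin{equation}\label{skoda}
\sJ(\sI^r)\subset\sI.
\end{equation}

\begin{proposition}\label{subadj}
Let $X$ be a projective klt variety with an ample $\Q$-Cartier divisor $L$.
Let $Z\subset X$ be regularly embedded of codimension $r\geq1$ and dimension
$d\geq1$, with nef normal bundle $\sN$. Let $V$ be the normalization of an
irreducible component of $Z_{\rm red}$. Then
\[
\deg K_V\leq\deg(K_X|_V)+\deg(\sN|_V).
\]
If equality holds and $\sN|_V$ is ample, then $Z$ is reduced at the generic
point of this component.
\end{proposition}

As in Kawamata's subadjunction theorem \cite{Kaw}, we apply the canonical
bundle formula to a log canonical place. We use \eqref{sum} to choose the
boundary on it.

\begin{proof}
Cut $X$ by $d-1$ general members of a very ample multiple of $L$. This
preserves the hypotheses and the multiplicities of the components of $Z$. By
adjunction, it multiplies the difference of the two sides by a positive
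constant. So we may assume that $V=C$ is a smooth curve. Let $\eta\in X$ be
the image of its generic point, let $\sI$ be the ideal of $Z$, and let
$\lambda\in\Q_{>0}$ be the log canonical threshold of $\sI$ at $\eta$.

\smallskip
\noindent\emph{Step 1: a monomial.}
Choose generators $f_1,\dots,f_r$ of $\sI_\eta$ whose classes form a basis of
the generic fiber of $\sN^\vee|_C$ adapted to the Harder--Narasimhan
filtration. Let $-\nu_1,\dots,-\nu_r$ be the corresponding slopes. Then
$\nu_i\geq0$ and $\sum\nu_i=\deg(\sN|_C)$. The vectors $c\in\R^r_{\geq0}$ for
which $(X,\sum c_i\dv f_i)$ is lc at $\eta$ form a rational polytope in
$[0,1]^r$. By \eqref{sum}, it contains a point with $\sum c_i=t$ for every
$t\in(0,\lambda)$. Hence it contains a rational point $c$ with
$\sum c_i=\lambda$. We put $\theta:=\sum c_i\nu_i$ and will prove
\begin{equation}\label{theta}
\deg K_C\leq\deg(K_X|_C)+\theta.
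\end{equation}
This gives the stated inequality, since $c_i\leq1$. If equality holds there
and $\sN|_C$ is ample, then all $c_i=1$, so $\lambda=r$. The ideal
$\sJ(\sI^\lambda)_\eta$ is the maximal ideal, and \eqref{skoda} then shows
that $Z$ is reduced at $\eta$. It remains to prove \eqref{theta}.

\smallskip
\noindent\emph{Step 2: a log canonical place.}
Take a log resolution $\phi\colon W\to X$ with $\sI\sO_W=\sO_W(-F)$, and put
$B_t:=\phi^*K_X+tF-K_W$. Some component $G$ of $F$ with center $\bar\eta$ has
coefficient one in $B_\lambda$. Fix a rational $t\in(0,\lambda)$ such that
$G$ has positive coefficient in $B_t$. Write $B_t=\Gamma+S-R$, where
$\Gamma$, $S$ and $-R$ collect the terms with coefficients in $(0,1)$,
$[1,\infty)$ and $(-\infty,0)$. The divisor $R$ is exceptional, and $S=0$
over a neighborhood of $\eta$.

Since $-F$ is $\phi$-free, there is an effective $M\sim_{\Q,X}-tF$ such that
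$(W,\Gamma+M)$ is klt. By \cite[Theorem 1.2]{BCHM}, this pair has a log
terminal model $Y$ over $X$. We have $K_W+\Gamma+M\sim_{\Q,X}R-S$. Thus the
pushforward of $R-S$ to $Y$ is nef over $X$, and the negativity lemma
\cite[Lemma 3.39]{KM} shows that $R$ is contracted. Over a neighborhood of
$\eta$, the relative stable base locus of $R-S$ lies in the support of $R$,
so $G$ is not contracted. Consequently, the pushforward of $B_\lambda$ to $Y$
is effective and contains $G$ with coefficient one.

Now replace $W$ by a higher log resolution which dominates $Y$ and also
resolves the divisors $\dv f_i$. We define $F$ and $B_\lambda$ on it as
before, and write $G$ for the strict transform. Let $\bar G$ be the
normalization of the image of $G$ in $Y$. We have a birational morphism
$\rho\colon G\to\bar G$ and a surjection $\pi\colon\bar G\to C$. With
$B_G:=(B_\lambda-G)|_G$, adjunction gives
\begin{equation}\label{adj}
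K_G+B_G-\lambda F|_G\sim_\Q\rho^*\pi^*(K_X|_C).
\end{equation}
We claim that $\rho_*B_G\geq0$. Let $D$ be a general member of
$|\sA\otimes\sI|$ for a sufficiently ample line bundle $\sA$ on $X$. Then
$\phi^*D=F+D'$, where $D'$ is a general member of a free linear system. The
crepant pullback of $(X,\lambda D)$ to $Y$ has effective boundary, in which
$G$ has coefficient one. Its different on $\bar G$ is
$\rho_*(B_G+\lambda D'|_G)$, and this is effective
\cite[Section 4.1]{Kol}. Since $D'|_G$ and $B_G$ have no common component,
the claim follows.

\smallskip
\noindent\emph{Step 3: a global boundary.}
Let $k>0$ be an integer such that all $kc_i$ are integers. Let
$\sF\subset S^{k\lambda}(\sN^\vee|_C)$ be the part of the Harder--Narasimhan
filtration with slopes at least $-k\theta$. The monomial
$s_0:=\prod f_i^{kc_i}$ is a rational section of $\sF$. If $A$ is a divisor
on $C$ of degree $\lceil k\theta\rceil+2p_a(C)$, then $\sF(A)$ is globally
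generated.

The line bundle $\sO_G(-F)$ is a quotient of the pullback of $\sN^\vee|_C$.
So local sections of $\sF$ give local sections of $\sO_G(-k\lambda F)$. By
the choice of $c$, the divisor $B_\lambda+\sum c_i(\dv_W f_i-F)$ has
coefficients at most one over a neighborhood of $\eta$. In particular,
$\dv_W f_i-F$ does not contain $G$ when $c_i>0$. Thus $s_0$ gives a nonzero
rational section of $\sO_G(-k\lambda F)$, and its divisor $D_0$ makes
$(G,B_G+D_0/k)$ sub-lc over the generic point of $C$.

Take a general point $p\in C$. The fiber $\bar G_p$ is normal, and the
restriction of the last pair to $G_p$ is sub-lc. Trivialize $\sO_C(A)$ near
$p$ and choose $s\in H^0(C,\sF(A))$ with $s(p)=s_0(p)$. Let $D_s$ be the
effective divisor on $G$ defined by $s$. By Step 2, the divisor
$\Theta:=\rho_*(B_G+D_s/k)$ is effective. By \eqref{adj},
\[
K_{\bar G}+\Theta\sim_\Q\pi^*\bigl(K_X|_C+\tfrac1kA\bigr),\qquad
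\rho^*(K_{\bar G}+\Theta)=K_G+B_G+\tfrac1kD_s.
\]
As $D_s$ and $D_0$ agree on $G_p$, the restriction of $(\bar G,\Theta)$ to
$\bar G_p$ is lc. By inversion of adjunction \cite[Theorem 4.9]{Kol}, the
pair $(\bar G,\Theta)$ is lc near $\bar G_p$, and hence over the generic
point of $C$.

Let $\bar G\to C'\to C$ be the Stein factorization of $\pi$. The canonical
bundle formula writes the pullback of $K_X|_C+A/k$ to $C'$ as the sum of
$K_{C'}$, a discriminant part and a moduli part. The discriminant part is
effective because $\Theta$ is, and the moduli part is nef
\cite[Theorem 3.6]{FG}. By the Hurwitz formula,
\[
\deg K_C\leq\deg(K_X|_C)+\frac{\lceil k\theta\rceil+2p_a(C)}{k}.
\]
Letting $k\to\infty$, we obtain \eqref{theta}.
\end{proof}

\section{Slope stability along subschemes with positive normal bundle}

In this section we use Notation \ref{nttn} and assume that $\sN$ satisfies
(P). Suppose that $d\geq1$, and let $V$ be the normalization of an
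irreducible component of $Z_{\rm red}$. Write $\sN_V:=\sN|_V$ and
$h:=((L|_V)^d)$. Propositions \ref{subadj} and \ref{minslope} give
\begin{equation}\label{key}
h\leq\deg\sN_V-\deg K_V\leq\deg\sN_V+(d+1)\mu_{\min}(\sN_V).
\end{equation}

\subsection{A differential inequality}

\begin{proposition}\label{ode}
For $0<x<\epsilon(Z)$ we have
\[
\Psi(x):=(n+1-x)\bigl((n-1)g(x)-xg'(x)\bigr)-(n+1)d\,g(x)\geq0.
\]
\end{proposition}

\begin{proof}
If $d=0$, then $g$ is a multiple of $x^{n-1}$ and $\Psi=0$. Let $d\geq1$. We
may assume that $x$ is rational. Since $E\to Z$ is a projective bundle, $g$
is the sum of the functions
\[
g_V(x):=\bigl((L+x\,c_1(\sO(1)))^{n-1}\bigr)_{\pr(\sN_V^\vee)}
\]
over the components of $Z$, counted with their multiplicities. It is enough
to prove the inequality for each $g_V$.

Put $\mu:=\mu_{\min}(\sN_V)$. From \eqref{key} and $\deg\sN_V\geq r\mu$ we get
\begin{align*}
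(n+1)\bigl(\deg\sN_V+(d-1)\mu\bigr)
&=(n-1)\bigl(\deg\sN_V+(d+1)\mu\bigr)+2(\deg\sN_V-r\mu)\\
&\geq(n-1)h.
\end{align*}
Hence the ample twisted bundle $\sU:=\sN_V^\vee\langle L/x\rangle$ satisfies
\[
\deg\sU+(d-1)\mu_{\max}(\sU)\leq(n-1)h\Bigl(\frac1x-\frac1{n+1}\Bigr).
\]
Let $\zeta$ be its tautological class. Proposition \ref{segre} gives
\[
d\,\bigl((x\zeta)^{n-1}\bigr)\leq
(n-1)\Bigl(1-\frac{x}{n+1}\Bigr)\bigl((x\zeta)^{n-2}\cdot L\bigr).
\]
This is the assertion, because $((x\zeta)^{n-1})=g_V(x)$ and
$(n-1)((x\zeta)^{n-2}\cdot L)=(n-1)g_V(x)-xg_V'(x)$.
\end{proof}

\subsection{The Seshadri constant}

We use two characterizations of projective space. Kobayashi and Ochiai
\cite[Theorem 1.1]{KO} showed that a $d$-dimensional projective variety with
an ample line bundle $\sA$ such that $(\sA^d)=1$ and $h^0(\sA)\geq d+1$ is
isomorphic to $\pr^d$. Liu and Zhuang \cite[Theorem 2]{LZ} showed that
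$X\simeq\pr^n$ if the Seshadri constant of $-K_X$ at some smooth point
exceeds $n$.

\begin{proposition}\label{seshadri}
If $\epsilon(Z)\geq n+1$, then $X\simeq\pr^n$ and $Z$ is a linear subspace.
In particular, $\epsilon(Z)\leq n+1$ always holds.
\end{proposition}

\begin{proof}
We first find a smooth point $z$ of $Z$ such that every irreducible curve
$C\subset Z$ through $z$ satisfies
\begin{equation}\label{mult}
(L\cdot C)\geq(n+1)\operatorname{mult}_zC.
\end{equation}

Let $d=0$. Since $L-nE$ is ample, Nadel vanishing gives
$H^1(X,\sJ(\sI^n))=0$. So $\sJ(\sI^n)$ has colength at most one, and
\eqref{skoda} shows that $Z$ is a reduced point. We take this point as $z$.

Let $d\geq1$. Take $V$ as above and put $A:=L|_V/(n+1)$. The twisted bundle
$\sN_V^\vee\langle A\rangle$ is nef, so $\mu_{\max}(\sN_V)\leq h/(n+1)$. Hence
equality holds throughout \eqref{key}, and
\[
\deg\sN_V=r\deg A,\qquad\deg K_V=-(d+1)\deg A.
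\]
The determinant of $\sN_V^\vee\langle A\rangle$ is nef of degree zero, thus
numerically trivial. Taking the $(r-1)$-st exterior power, we see that
$\sN_V\langle-A\rangle$ is nef as well. In particular $\sN_V$ is ample. By
Proposition \ref{subadj}, the image of $V$ contains a smooth point $z$ of
$Z$. To obtain \eqref{mult}, we show that $V\simeq\pr^d$ and that $A$ is
numerically the hyperplane class.

Let $W\to V$ be a resolution, and consider the polynomial
\[
P(k):=\int_We^{K_W+kA}\operatorname{td}(W)=\frac{(A^d)}{d!}k^d+\cdots.
\]
The twisted bundle $S^k\sN_V\langle-kA\rangle$ is nef with numerically
trivial determinant. So it is semistable, and its Chern classes on $W$ are
numerically trivial. The latter follows from \cite[Corollary 1.19]{DPS},
applied on a smooth finite cover of $W$ where $A$ becomes integral. Let
$\zeta:=c_1(\sO(1))$ on $\pr_W(\sN)$. Then
\[
K_W+k\zeta\equiv K_{\pr_W(\sN)}+k\zeta+r(\zeta-A),
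\]
and $k\zeta+r(\zeta-A)$ is nef and big for $k\geq1$. By Kawamata--Viehweg
vanishing and Riemann--Roch, for $k\geq1$ we have
\begin{equation}\label{sections}
P(k)\rk\sG_k=h^0(W,\omega_W\otimes S^k\sN)\leq h^0(V,\sG_k),\qquad
\sG_k:=\omega_V\otimes S^k\sN_V.
\end{equation}
The reflexive sheaf $\sG_k$ is semistable of slope $(k-d-1)\deg A$. Hence
$P(1)=\cdots=P(d)=0$, and $P(k)=(A^d)\binom{k-1}{d}$. As $P(0)=\chi(\omega_W)$
is an integer, $(A^d)$ is a positive integer.

The evaluation map $H^0(\sG_{d+1})\otimes\sO_V\to\sG_{d+1}$ is injective.
Indeed, by semistability its kernel is a saturated subsheaf of nonnegative
degree in a trivial bundle. Such a subsheaf is constant, so the kernel is
zero. Now \eqref{sections} shows that $(A^d)=1$ and that the source and the
target of the evaluation map have the same rank. They are reflexive of the
same degree, so the map is an isomorphism.

It follows that $\omega_V$ is invertible and that
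$\mathcal{E}nd(S^{d+1}\sN_V)$ is trivial. The bundle $\mathcal{E}nd(\sN_V)$
is a direct summand of the latter, by complete reducibility for
$\mathrm{GL}_r$, so it is trivial too. Its global sections form a matrix
algebra of size $r$. Therefore $\sN_V\simeq\sA^{\oplus r}$ for a line bundle
$\sA\equiv A$, and $\omega_V\otimes\sA^{d+1}\simeq\sO_V$. The case $k=d+2$ of
\eqref{sections} gives $h^0(\sA)\geq d+1$. By \cite{KO}, we have
$(V,\sA)\simeq(\pr^d,\sO(1))$, and \eqref{mult} follows.

In both cases $X$ is smooth at $z$, since $Z$ is smooth there and regularly
embedded. If a curve $C\ni z$ is not contained in $Z$, its strict transform
$\hat C$ satisfies
\[
(L\cdot C)\geq(n+1)(E\cdot\hat C)\geq(n+1)\operatorname{mult}_zC.
\]
So the Seshadri constant of $L$ at $z$ is at least $n+1$, and $X\simeq\pr^n$
by \cite{LZ}. As $\epsilon(Z)\geq n+1$, a line not contained in $Z_{\rm red}$
meets $Z$ in a scheme of length at most one. Hence $Z_{\rm red}$ is a linear
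subspace and has the same Zariski tangent spaces as $Z$. Thus $Z$ is smooth
and equals $Z_{\rm red}$. In this case $\epsilon(Z)=n+1$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
In Notation \ref{nttn}, assume that $\sN$ satisfies {\rm (P)}.
\begin{enumerate}
\item The function $g(x)/\bigl(x^{r-1}(n+1-x)^d\bigr)$ is non-increasing on
$(0,\epsilon(Z))$.
\item For $0<c\leq\epsilon(Z)$ we have
\[
\xi_c(Z)\geq\frac{n}{n+1}\,c\,(n+1-c)\,g(c)\geq0.
\]
\item We have $\xi_c(Z)=0$ if and only if $X\simeq\pr^n$, $Z$ is a linear
subspace and $c=n+1$.
\end{enumerate}
In particular, $X$ is slope semistable along $Z$, and it is slope stable
along $Z$ unless $Z$ is a linear subspace of $X\simeq\pr^n$.
\end{thm}

\begin{proof}
By Proposition \ref{seshadri}, we have $\epsilon(Z)\leq n+1$. Put
$g_0(x):=x^{r-1}(n+1-x)^d$. Differentiation gives
\begin{align*}
(g/g_0)'&=-\frac{\Psi}{x(n+1-x)g_0},\\
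\bigl(x(n+1-x)g\bigr)'&=(n+1)(r-x)g-\Psi.
\end{align*}
The second identity integrates to
\begin{equation}\label{final}
\frac{n+1}{n}\,\xi_c(Z)=c(n+1-c)g(c)+\int_0^c\Psi(x)\,dx.
\end{equation}
So (1) and (2) follow from Proposition \ref{ode}.

Suppose that $\xi_c(Z)=0$. Then both terms on the right of \eqref{final}
vanish. The vanishing of the second shows that $g$ is a positive multiple of
$g_0$. The vanishing of the first then gives $c=n+1$, and Proposition
\ref{seshadri} applies. Conversely, a linear subspace has
$g=\binom{n-1}{d}g_0$, so $\Psi=0$ and $\xi_{n+1}(Z)=0$. The last assertion
follows from Proposition \ref{criterion}.
\end{proof}

Linear subspaces are genuine exceptions to slope stability
\cite[Proposition 5.1]{F15}. For them, the first inequality in (2) is an
equality for every $c$.

\section{Examples and applications}

\subsection{Ample subschemes}

\begin{corollary}\label{cor}
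Let $X$ be a $\Q$-Fano variety and let $Z$ be a nonempty closed subscheme of
codimension $r\geq1$ which is not a linear subspace of a projective space
$X$. Then $X$ is slope stable along $Z$ in each of the following cases.
\begin{enumerate}
\item $Z$ is the zero scheme of a section of an ample vector bundle of rank
$r$, for example an intersection of $r$ ample Cartier divisors.
\item $X$ is smooth, and $Z$ is reduced and ample in the sense of \cite{Ot},
i.e., the divisor $E$ is $(r-1)$-ample.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the section is regular because $X$ is Cohen--Macaulay, and $\sN$ is
the restriction of the bundle. In (2), $Z$ is a local complete intersection
with ample normal bundle by \cite[Proposition 3.6 and Corollary 4.3]{Ot}.
\end{proof}

A non-reduced ample subscheme in Ottem's sense need not be regularly
embedded. Our proof does not apply to those which are not.

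\subsection{Nef and big divisors}

The normal bundle of a nef and big divisor need not satisfy (P) on every
component. A standard argument with adjoint linear systems covers this case.
It even controls the invariant which governs divisorial stability \cite{F16}.

\begin{proposition}\label{nefbig}
Let $D$ be an effective nef and big Cartier divisor on a $\Q$-Fano variety
$X$, other than a hyperplane in a projective space. Then
\[
\int_0^\infty\vol(-K_X-xD)\,dx<\vol(-K_X),
\]
and $X$ is slope stable along $D$.
\end{proposition}

\begin{proof}
By Kawamata--Viehweg vanishing, $h^0(K_X+tD)$ is a polynomial of degree $n$
for integers $t\geq1$. It is nonzero for some $t\leq n+1$, so $(n+1)D-L$ is
linearly equivalent to an effective divisor. Thus
\[
\vol(L-xD)\leq\max\{0,1-x/(n+1)\}^n(L^n)\qquad(x\geq0),
\]
and the integral is at most $(L^n)$. If it equals $(L^n)$, the two functions
agree, and their derivatives at $x=0$ give $(((n+1)D-L)\cdot L^{n-1})=0$.
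Then $L\sim(n+1)D$, which is excluded by Proposition \ref{seshadri}.

Clearly $\xi_c(D)>0$ for $c\leq1$. For $1\leq c\leq\epsilon(D)$, integration
by parts gives
\[
\xi_c(D)=(L^n)+(c-1)\vol(L-cD)-\int_0^c\vol(L-xD)\,dx>0.\qedhere
\]
\end{proof}

\begin{remark}
In higher codimension, one cannot pass from the Seshadri constant to the
pseudoeffective threshold in this way. For a smooth point we have
$\vol(L-xE)\geq(L^n)-x^n$. As in \cite{F18}, this gives
$\int_0^\infty\vol(L-xE)dx>n(L^n)$ whenever $(L^n)>(n+1)^n$. An example is
$\pr_{\pr^3}(\sO\oplus\sO(3))$, where $(L^4)=800$.
\end{remark}

\subsection{Necessity of the hypotheses}\label{sharp}

Nefness of $\sN$ alone is not enough. For $n\geq5$, the blowing up of $\pr^n$
at a point is not slope semistable along the strict transform of a hyperplane
through that point \cite[Remark 4.8]{F15}. The next example shows that
nefness cannot be dropped either from (P) or from Proposition \ref{nefbig}.

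\begin{example}
For $a\geq2$, let $X:=\pr_{\pr^{2a}}(\sO^{\oplus2}\oplus\sO(a)^{\oplus2})$.
Its nef cone is spanned by the tautological class $H$ and the pullback $F$ of
a hyperplane. Since $L=4H+F$, it is a Fano manifold. Let $x_1,x_2$ be a basis
of $H^0(H-aF)$, let $z_1,z_2\in H^0(F)$ be linearly independent, and put
\[
D:=\{x_1z_1+x_2z_2=0\}\sim H-(a-1)F.
\]
This is a movable prime divisor. The relation $(a+1)D\sim a(H-aF)+(H+F)$
shows that $D$ is big. It also shows that $D$ has positive degree on every
curve not contained in the proper subset $\{x_1=x_2=0\}$ of $D$. So
$\sO_D(D)$ satisfies the second half of (P).

We have $L-xD=uH+vF$ with $u=4-x$ and $v=1+(a-1)x$. Hence $\epsilon(D)=4$,
and $f(x):=\vol(L-xD)$ vanishes at $x=4$. Counting sections shows that $f(x)$
is $\int_0^ut(u-t)(v+at)^{2a}dt$, up to a factor depending only on $a$. The
substitution $t=u-w/a$ turns this, up to another such factor, into
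\[
\int_0^{au}\Bigl(u-\frac wa\Bigr)w\Bigl(1+\frac{1-x-w}{4a}\Bigr)^{2a}dw.
\]
By dominated convergence, $f(x)/f(0)\to(1-x/4)e^{-x/2}$ as $a\to\infty$.
Since $0\leq f(x)\leq f(0)$, we obtain
\[
\frac{\xi_4(D)}{f(0)}=1-\int_0^4\frac{f(x)}{f(0)}\,dx
\longrightarrow1-(1+e^{-2})<0.
\]
Thus $X$ is not slope semistable along $D$ for large $a$.
\end{example}

\end{document}
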